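\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Rdd}{\mathbb{R}^{2d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\Mpq}{M^{p,q}_m}
\newcommand{\Lpq}{L^{p,q}_m}
\newcommand{\lpq}{\ell^{p,q}_m}

\title{Optimal operator windows for modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
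We study which operators, used as windows of the short-time Fourier transform, give an equivalent norm on one fixed modulation space $M^{p,q}_m$, $0<p,q\leq\infty$. We give a necessary and sufficient condition for all exponents and moderate weights. For $p\leq 2$ and $q\leq p'$ it reduces to a condition on the time-frequency size of the operator, and for all other exponents we show that size does not determine the windows of $M^{p,q}$. We find the sharp sufficient and the sharp necessary mixed-norm conditions for every pair $(p,q)$. We also characterize the Cohen's class distributions with Schwartz kernel that give equivalent norms. Positivity is not needed: any kernel with non-zero integral will do.
\end{abstract}
\maketitle

\section{Introduction}

Feichtinger's modulation spaces \cite{Fei} classify functions and distributions by the way they spread over the time-frequency plane. For $z=(x,\omega)\in\Rdd$ let $\pi(z)g(t)=e^{2\pi i\omega\cdot t}g(t-x)$, and let $V_g\psi(z)=\inner{\psi}{\pi(z)g}$ be the short-time Fourier transform (STFT) of $\psi$ with window $g$. With the Gaussian $\varphi_0(t)=2^{d/4}e^{-\pi|t|^2}$ and a weight $m$, the norm of $\Mpq$ is
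\[
\|\psi\|_{\Mpq}=\|V_{\varphi_0}\psi\|_{\Lpq}=\left(\int_{\Rd}\left(\int_{\Rd}|V_{\varphi_0}\psi(x,\omega)|^pm(x,\omega)^p\,dx\right)^{q/p}d\omega\right)^{1/q}.
\]
Much of the usefulness of these spaces comes from the freedom to change the window. Skrettingland \cite{Skr} found that it may even be an operator $S$. Writing $\V_S\psi(z)=S\pi(z)^*\psi$, he proved in \cite[Thm.~5.1]{Skr} that
\begin{equation}\label{eq:equiv}
\|\V_S\psi\|_{\Lpq(\Rdd;L^2)}\asymp\|\psi\|_{\Mpq}\quad\text{for }\psi\in\Mpq
\end{equation}
whenever $1\leq p,q\leq\infty$, $m$ is $v$-moderate, $S\neq0$ and $S^*$ is nuclear from $L^2$ to $M^1_v$. We call $S$ a \emph{window for} $\Mpq$ if \eqref{eq:equiv} holds. Our subject is the set of all windows for a given space.

To compare results we measure the time-frequency size of $S$ by
\[
u_S(z)=\|S\pi(z)\varphi_0\|_{L^2},\qquad \M^{r,s}_v=\{S:u_S\in L^{r,s}_v(\Rdd)\}.
\]
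Guo and Zhao \cite[Thm.~1.2]{GZ} showed that $S\neq0$ is a window for all of the above spaces \emph{simultaneously} if and only if $S\in\M^{1,1}_v$. D\"orfler, Luef, McNulty and Skrettingland \cite{DLMS} gave another characterization of this class. For a single space, it is known that the windows for $L^2$ are the non-zero Hilbert--Schmidt operators \cite[Thm.~1.1]{GZ}. The best general result known to us is due to Toft \cite[Prop.~3.1]{Toft09} and concerns functions: for $p,q\geq1$ and polynomial weights, one may use any non-zero $g\in M^r_v$ with $r=\min(p,p',q,q')$. Sharp bilinear estimates with modulation spaces as targets are found in \cite{CN}.

Our main result, Theorem \ref{thm:main}, treats each space $\Mpq$ separately, for all $0<p,q\leq\infty$ and all moderate weights. It characterizes the windows by an inequality for trigonometric sums with coefficients $S\pi(k)\varphi_0$, and derives explicit conditions from it. These involve the exponents
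\begin{equation}\label{eq:exponents}
\begin{aligned}
r_0&=\min(p,p',q'),&\qquad s_0&=\min(p,p',q),\\
r_1&=\min(p,2),& s_1&=\min(p,q,2),
\end{aligned}
\end{equation}
where $p'=\infty$ for $p\leq1$. Every non-zero $S\in\M^{r_0,s_0}_v$ is a window for $\Mpq$. Without weights, Theorems \ref{thm:main} and \ref{thm:sharp} give the following picture.
\begin{quote}
For all $0<p,q\leq\infty$ we have
\[
\M^{r_0,s_0}\setminus\{0\}\subset\{\text{windows for }M^{p,q}\}\subset\M^{r_1,s_1},
\]
and none of the four exponents can be improved. If $p\leq2$ and $q\leq p'$, the windows are exactly the non-zero elements of $\M^{p,\min(p,q)}$. For all other $(p,q)$ there are a window $S_1$ and a non-window $S_2$ with $u_{S_1}\asymp u_{S_2}$.
\end{quote}
The sufficient condition improves on Toft's even for functions. For instance, it allows $g\in M^{2,1}$ for $M^{2,1}$ and $g\in M^{1,2}$ for $M^{2,\infty}$, where \cite{Toft09} asks for $g\in M^1$. In the range $p\leq2$, $q\leq p'$ we also obtain an exact size condition for every moderate weight.

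Sections \ref{sec:tfa} and \ref{sec:operators} contain the preparations, Section \ref{sec:main} the main result and Section \ref{sec:sharp} its sharpness. In Section \ref{sec:cohen} we turn to Cohen's class. We first show that for $p,q\geq2$ the word ``nuclear'' in Skrettingland's theorem may be replaced by ``bounded'', and that this describes all windows for $M^{\infty,q}$, $q\geq2$. It follows that the question in \cite[Sec.~7.1]{Skr} has a positive answer exactly when $p,q\geq2$. We then drop the positivity that is assumed in \cite{Skr,GZ}. With $W(\psi)$ the Wigner distribution, Theorem \ref{thm:nonpositive} says the following.
\begin{quote}
Let $f\in\mathscr S(\Rdd)$ and let $m$ be polynomially moderate. Then
\[
\big\||f*W(\psi)|^{1/2}\big\|_{\Lpq}\asymp\|\psi\|_{\Mpq}
\]
if and only if $f*W(\psi)\not\equiv0$ for every non-zero $\psi\in M^\infty$. This is the case whenever $\int f\neq0$.
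\end{quote}

Outside the ranges just mentioned, our exact criterion remains an inequality for trigonometric sums, and we do not give a closed form for it. Proposition \ref{prop:lambdap} explains why: any description of the windows for $M^p$, $2<p<\infty$, includes a description of Rudin's $\Lambda(p)$ sets.

\subsection*{Notation and conventions}
Points of $\Rdd$ are written $z=(z_1,z_2)$. An unmarked $\|\cdot\|$ is the norm of $L^2=L^2(\Rd)$, and norms of $L^2$-valued functions are those of their pointwise norm. Quasi-norms are also called norms, and $\rho=\min(1,p,q)$. Brackets are antilinear in the second entry, $(\xi\otimes g)\phi=\inner{\phi}{g}\xi$, and $V=V_{\varphi_0}$. Weights equal to $1$ are omitted. Implicit constants may depend on the exponents, the weights and the window.

\section{Time-frequency analysis}\label{sec:tfa}

Put $e_k(\theta)=e^{2\pi i(k_2\cdot\theta_1-k_1\cdot\theta_2)}$. The time-frequency shifts satisfy
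\begin{equation}\label{eq:comm}
\pi(z)\pi(w)=e^{-2\pi iz_1\cdot w_2}\pi(z+w),\qquad\pi(\theta)^*\pi(k)=e_k(\theta)\pi(k)\pi(\theta)^*.
\end{equation}
We work with $\Gamma_0=\frac12\Z^d$, the lattice $\Gamma=\Gamma_0\times\Gamma_0$ and the cube $\Omega=[0,2)^{2d}$. Then $\{e_k\}_{k\in\Gamma}$ is the trigonometric system on $\Omega\cong\Rdd/2\Z^{2d}$. Cubes carry normalized Lebesgue measure.

\subsection{Weights and mixed norms}
As in \cite{Skr}, $v$ is a positive, continuous, submultiplicative weight, even in $z_1$ and in $z_2$, and $m>0$ is $v$-moderate: $m(z+w)\lesssim v(z)m(w)$. Then $v\geq1$ grows at most exponentially, and $1/v\lesssim m\lesssim v$. A function or sequence is \emph{rapid} if it is $O(e^{-b|z|})$ for every $b$. The letter $\beta$ denotes a non-negative rapid sequence on $\Gamma$, which may change from line to line.

The $\rho$-th powers of the norms of $\Lpq$ and $\lpq=\lpq(\Gamma)$ are subadditive, and translation by $j$ has norm $O(v(j))$. Hence convolution with $\beta$ is bounded on $\lpq$.

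In an iterated norm the rightmost norm is taken first. Minkowski's inequality then reads $\|\cdot\|_{L^t_xL^\tau_y}\leq\|\cdot\|_{L^\tau_yL^t_x}$ for $0<\tau\leq t\leq\infty$. For $\Phi$ on $\Gamma\times\Omega$ and $F$ on $\Rdd$ we set
\[
[\Phi]=\|m(n)\Phi(n,\theta)\|_{\ell^q_{n_2}L^q_{\theta_2}\ell^p_{n_1}L^p_{\theta_1}},\qquad
\|F\|_{W^t}=\big\|(\|F\|_{L^t(n+\Omega)})_{n\in\Gamma}\big\|_{\lpq}.
\]
Thus $W^t$ is the Wiener amalgam space with local component $L^t$. We have
\begin{equation}\label{eq:amalgam}
\|F\|_{\Lpq}\asymp[F(n+\theta)],\qquad\|F\|_{W^\rho}\lesssim\|F\|_{\Lpq}\lesssim\|F\|_{W^\infty}.
\end{equation}
The first relation holds because the cubes $n_1+[0,2)^d$ cover $\Rd$ evenly. The others follow from it by the inequalities of Minkowski and H\"older.

\subsection{Modulation spaces and Gabor expansions}
Our test space $\G$ consists of the $\phi\in L^2$ for which $V\phi$ is rapid, with the norms $\|e^{b|\cdot|}V\phi\|_{L^1}$, $b>0$. If $\phi_1,\phi_2\in\G$, then $V_{\phi_1}\phi_2$ is rapid by \cite[Lem.~11.3.3]{Gro}. The space $\Mpq$ consists of those $\psi$ in the antidual $\G'$ with $V\psi\in\Lpq$. Write
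\[
D_\phi a=\sum_{\lambda\in\Gamma}a_\lambda\pi(\lambda)\phi.
\]
The next lemma collects known facts, see \cite{Gro,GS,Toft14}. The construction of $\gamma$ is as in \cite{GL}.

\begin{lem}\label{lem:gabor}
There is $\gamma\in\G$ such that $\inner{\gamma}{\pi(2k)\varphi_0}=4^{-d}\delta_{k,0}$ for $k\in\Z^{2d}$, and the following hold.
\begin{enumerate}[(a)]
\item For $\phi\in\G$ we have $\phi=\sum_{\lambda\in\Gamma}\inner{\phi}{\pi(\lambda)\gamma}\pi(\lambda)\varphi_0=D_\gamma(V\phi|_\Gamma)$ in $\G$. For $\psi\in\G'$ we have $\psi=D_\gamma(V\psi|_\Gamma)$ in the weak* sense.
\item $\|V\psi|_\Gamma\|_{\lpq}\leq\|V\psi\|_{W^\infty}\lesssim\|\psi\|_{\Mpq}$.
\item For fixed $\phi\in\G$ and all $j\in\Gamma$, $\|D_{\pi(j)\phi}a\|_{\Mpq}\lesssim v(j)\|a\|_{\lpq}$.
\end{enumerate}
\end{lem}
\begin{proof}
The Bargmann transform $B\psi$ is entire and $|V\psi(z)|=|B\psi(z_1-iz_2)|e^{-\pi|z|^2/2}$ \cite[Sec.~3.4]{Gro}. The Weierstrass $\sigma$-function of $2\Z+2i\Z$ satisfies $|\sigma(\zeta)|\lesssim e^{\pi|\zeta|^2/8}$. So $B\gamma(\zeta)=4^{-d}\prod_{l=1}^d\sigma(\zeta_l)/\zeta_l$ defines $\gamma\in\G$ with the stated biorthogonality. By the Wexler--Raz theorem \cite[Thm.~7.3.1]{Gro}, $\gamma$ and $\varphi_0$ generate dual Gabor frames over $\Gamma$. For $\phi\in\G$ the coefficients are rapid, so the expansions converge in $\G$. Duality gives the rest of (a).

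Subharmonicity of $|B(\pi(z)^*\psi)|^\rho$ gives
\begin{equation}\label{eq:submean}
|V\psi(z)|^\rho\lesssim\int_{|w-z|\leq1}|V\psi(w)|^\rho\,dw.
\end{equation}
Thus $\|V\psi\|_{W^\infty}\lesssim\|V\psi\|_{W^\rho}$, and (b) follows from \eqref{eq:amalgam}. Part (c) follows from $|V(D_{\pi(j)\phi}a)(z)|\leq\sum_\lambda|a_\lambda||V\phi(z-\lambda-j)|$.
\end{proof}

In particular, for $\theta\in\Omega$ each of $\pi(\theta)\varphi_0$ and $\pi(\theta)^*\gamma$ has an expansion
\begin{equation}\label{eq:freeze}
\sum_{j\in\Gamma}b_j(\theta)\pi(j)\varphi_0\quad\text{with }|b_j(\theta)|\leq\beta_j.
\end{equation}

\section{Operators as windows}\label{sec:operators}

From now on $S$ is any continuous linear map from $\G$ to $L^2$. This includes all bounded operators on $L^2$, and all $\xi\otimes g$ with $\xi\in L^2$ and $g\in\G'$.

\subsection{The classes $\M^{r,s}_v$}
Membership in these classes can be tested on the lattice.

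\begin{lem}\label{lem:size}
Let $0<r,s\leq\infty$. The conditions $S\in\M^{r,s}_v$, $u_S|_\Gamma\in\ell^{r,s}_v$ and $(\sup_{n+\Omega}u_S)_{n\in\Gamma}\in\ell^{r,s}_v$ are equivalent.
\end{lem}
\begin{proof}
The third condition implies the other two. The second implies the third, since $u_S(n+\theta)\leq\sum_j\beta_ju_S(n+j)$ by \eqref{eq:freeze}. Given $z$, choose a unit vector $\xi$ with $\inner{\xi}{S\pi(z)\varphi_0}=u_S(z)$, and define $g\in\G'$ by $\inner{g}{\phi}=\inner{\xi}{S\phi}$. Then $|Vg|\leq u_S$, with equality at $z$. So $u_S$ satisfies \eqref{eq:submean}, with exponent $\min(1,r,s)$, and the first condition implies the third as in Lemma \ref{lem:gabor}(b).
\end{proof}

\begin{exmp}
For $S=\xi\otimes g$ with $\|\xi\|=1$ we have $u_S=|Vg|$, so $S\in\M^{r,s}_v$ means $g\in M^{r,s}_v$. The class $\M^{2,2}$ consists of the Hilbert--Schmidt operators. If $S=\sum_n\xi_n\otimes\phi_n$ with $\sum_n\|\xi_n\|\|\phi_n\|_{M^1_v}<\infty$, as in \cite{Skr}, then $u_S\leq\sum_n\|\xi_n\||V\phi_n|$ and $S\in\M^{1,1}_v$. Conversely, each $S\in\M^{1,1}_v$ has such an expansion, namely $S=\sum_{k\in\Gamma}S\pi(k)\varphi_0\otimes\pi(k)\gamma$.
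\end{exmp}

\subsection{The STFT with an operator window}
For $\psi\in\G$, the function $F(z)=S\pi(z)^*\psi$ is continuous and grows at most exponentially. Moyal's identity says that $\int\overline{V_{\phi_1}\phi_2(z)}\,\pi(z)^*\psi\,dz=\inner{\psi}{\phi_2}\phi_1$. For $\phi_1,\phi_2\in\G$ this integral converges in $\G$, so
\begin{equation}\label{eq:moyal}
\int_{\Rdd}F(z)\overline{V_{\phi_1}\phi_2(z)}\,dz=\inner{\psi}{\phi_2}\,S\phi_1\quad\text{for }\phi_1,\phi_2\in\G.
\end{equation}

Our windows need not act on every element of $\Mpq$, so we use \eqref{eq:moyal} as a definition. For $\psi\in\G'$ we say that $\V_S\psi$ \emph{exists} and equals $F$ if $F:\Rdd\to L^2$ is measurable, $e^{-b|z|}\|F(z)\|$ is integrable for some $b$, and \eqref{eq:moyal} holds. Such an $F$ is unique almost everywhere: the choices $\phi_1=\phi_2=\pi(w)\varphi_0$ determine the Fourier transform of $F\,\overline{V\varphi_0}$, and $V\varphi_0$ has no zeros. In the setting of \cite{Skr}, the function $S\pi(z)^*\psi$ satisfies \eqref{eq:moyal}, so the definitions agree. When we call $S$ a window for $\Mpq$, we include the existence of $\V_S\psi$ for all $\psi\in\Mpq$.

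\begin{lem}\label{lem:lower}
Let $S\neq0$ and $\psi\in\G'$, and assume that $F=\V_S\psi$ exists.
\begin{enumerate}[(a)]
\item $\|\psi\|_{\Mpq}\lesssim\|F\|_{W^1}$. In particular $\|\psi\|_{\Mpq}\lesssim\|F\|_{\Lpq}$ if $p,q\geq1$.
\item If $\|F\|_{W^2}\lesssim\|\psi\|_{\Mpq}<\infty$, then $\|\psi\|_{\Mpq}\lesssim\|F\|_{\Lpq}$ for any $p,q>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $\phi_1\in\G$ with $\|S\phi_1\|=1$. Taking $\phi_2=\pi(w)\varphi_0$ in \eqref{eq:moyal} gives
\[
|V\psi(w)|\leq\int\|F(z)\|\,|V_{\phi_1}\varphi_0(z-w)|\,dz\leq\sum_j\beta_j\|F\|_{L^1(n+j+\Omega)}\quad\text{for }w\in n+\Omega.
\]
Together with \eqref{eq:amalgam} this proves (a). Let $\vartheta\in(0,1]$ solve $1=\vartheta/\rho+(1-\vartheta)/2$. By (a), H\"older's inequality and \eqref{eq:amalgam},
\[
\|\psi\|_{\Mpq}\lesssim\|F\|_{W^\rho}^\vartheta\|F\|_{W^2}^{1-\vartheta}\lesssim\|F\|_{\Lpq}^\vartheta\|\psi\|_{\Mpq}^{1-\vartheta},
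\]
which proves (b).
\end{proof}

\section{Equivalent norms for a fixed modulation space}\label{sec:main}

Let $h_k=S\pi(k)\varphi_0$ for $k\in\Gamma$. For a sequence $a$ on $\Gamma$, finitely supported in the first formula, define
\[
P_a(n,\theta)=\sum_{k\in\Gamma}a_{n+k}e_k(\theta)h_k,\qquad G^u_{r,s}a(n)=\big\|(u_ka_{n+k})_{k\in\Gamma}\big\|_{\ell^{r,s}}.
\]
Here $u$ is a non-negative sequence, which we omit when $u=u_S|_\Gamma$. Consider the following two inequalities, required for all finitely supported $a$:
\begin{align}
[P_a]&\leq C\|a\|_{\lpq},\tag{T}\label{T}\\
\|G_{2,2}a\|_{\lpq}&\leq C\|a\|_{\lpq}.\tag{C}\label{C}
\end{align}
Condition \eqref{C} depends only on the size of $S$. It says that convolution with the positive kernel $u_S(-k)^2$ is bounded on $\ell^{p/2,q/2}_{m^2}$.

\begin{thm}\label{thm:main}
Let $0<p,q\leq\infty$, let $m$ be $v$-moderate and let $S\neq0$. Define $r_0,s_0,r_1,s_1$ by \eqref{eq:exponents}.
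\begin{enumerate}[(a)]
\item $S$ is a window for $\Mpq$ if and only if \eqref{T} holds. This is also equivalent to the upper bound in \eqref{eq:equiv} for $\psi\in\G$.
\item Every window for $\Mpq$ satisfies \eqref{C}. If $p\leq2$ and $q\leq p'$, then $S$ is a window for $\Mpq$ if and only if \eqref{C} holds.
\item If $S\in\M^{r_0,s_0}_v$, then $S$ is a window for $\Mpq$.
\item For $m\equiv1$, \eqref{C} holds if and only if $S\in\M^{r_1,s_1}$.
\item For any $p,q,m$, \eqref{C} holds if and only if $\V_S\psi$ exists and $\|\V_S\psi\|_{W^2}\asymp\|\psi\|_{\Mpq}$ for all $\psi\in\Mpq$.
\end{enumerate}
\end{thm}

The proof begins by comparing $\V_S$ on each cube $n+\Omega$ with the trigonometric polynomial $P_a(n,\cdot)$. The remaining lemmas are statements about such polynomials.

\begin{lem}\label{lem:transfer}
For finitely supported $a$, $n\in\Gamma$ and $\theta\in\Omega$,
\begin{align}
\|\V_S(D_\gamma a)(n+\theta)\|&\leq\sum_{j\in\Gamma}\beta_j\|P_a(n-j,\theta+(n_1,j_2))\|,\label{eq:tr1}\\
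\|P_a(n,\theta+(n_1,0))\|&\leq\sum_{j\in\Gamma}\beta_j\|\V_S(D_{\pi(j)\varphi_0}a)(n+\theta)\|.\label{eq:tr2}
\end{align}
\end{lem}
\begin{proof}
By \eqref{eq:comm}, $\pi(n)^*\pi(n+k)=e_k(n_1,0)\pi(k)$. Hence for $\phi\in\G$
\begin{equation}\label{eq:key}
\|\V_S(D_\phi a)(n+\theta)\|=\Big\|\sum_ka_{n+k}e_k(\theta+(n_1,0))S\pi(k)\pi(\theta)^*\phi\Big\|.
\end{equation}
Take $\phi=\gamma$ and expand $\pi(\theta)^*\gamma$ by \eqref{eq:freeze}. We have $S\pi(k)\pi(j)\varphi_0=e_k(0,j_2)h_{k+j}$. With $\theta'=\theta+(n_1,j_2)$, the $j$-th term is therefore $b_j(\theta)$ times
\[
\sum_ka_{n+k}e_k(\theta')h_{k+j}=\overline{e_j(\theta')}\,P_a(n-j,\theta').
\]
This gives \eqref{eq:tr1}. For $\phi=\pi(\theta)\varphi_0$, the right side of \eqref{eq:key} is $\|P_a(n,\theta+(n_1,0))\|$. Expanding $\phi$ on the left side by \eqref{eq:freeze} gives \eqref{eq:tr2}.
\end{proof}

The shifts of $\theta$ in this lemma do not affect $[\,\cdot\,]$. Indeed, $P_a(n,\cdot)$ is periodic, the shift by $n_1$ disappears in the innermost norm, and the shift by $j_2$ does not depend on $n$. Note also that $\|P_a(n,\cdot)\|_{L^2(\Omega)}=G_{2,2}a(n)$ by Parseval's identity.

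\begin{lem}\label{lem:signs}
Condition \eqref{T} implies \eqref{C}.
\end{lem}
\begin{proof}
Let $\varepsilon_\lambda$ be independent random signs. The Khinchine--Kahane inequality in $L^2$ gives $G_{2,2}a(n)^\rho\lesssim\E\|P_{\varepsilon a}(n,\theta)\|^\rho$ for every $(n,\theta)$. Now $[\Phi]^\rho$ is a mixed norm of $\|\Phi\|^\rho$ with exponents $p/\rho,q/\rho\geq1$. The triangle inequality for that norm gives $\|G_{2,2}a\|^\rho_{\lpq}\lesssim\E[P_{\varepsilon a}]^\rho\lesssim\|a\|_{\lpq}^\rho$.
\end{proof}

\begin{lem}\label{lem:HY}
\begin{enumerate}[(a)]
\item With $t=\max(p,q,2)$ and $\tau=\max(p,2)$ we have $[P_a]\leq\|G_{t',\tau'}a\|_{\lpq}$.
\item If $r\leq p$ and $s\leq\min(p,q)$, then $\|G^u_{r,s}a\|_{\lpq}\lesssim\|u\|_{\ell^{r,s}_v}\|a\|_{\lpq}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Fix $n_2$. By the inequalities of H\"older and Minkowski,
\[
\|mP_a\|_{L^q_{\theta_2}\ell^p_{n_1}L^p_{\theta_1}}\leq\|mP_a\|_{L^t_{\theta_2}\ell^p_{n_1}L^\tau_{\theta_1}}\leq\|mP_a\|_{\ell^p_{n_1}L^t_{\theta_2}L^\tau_{\theta_1}}.
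\]
The Hausdorff--Young inequality holds for Hilbert space valued Fourier series. Apply it in $\theta_1$, which is dual to $k_2$. Then exchange $L^t_{\theta_2}$ and $\ell^{\tau'}_{k_2}$, using $\tau'\leq t$, and apply it in $\theta_2$. The result is
\[
\|P_a(n,\cdot)\|_{L^t_{\theta_2}L^\tau_{\theta_1}}\leq\Big\|\sum_{k_1}a_{n+k}e^{-2\pi ik_1\cdot\theta_2}h_k\Big\|_{\ell^{\tau'}_{k_2}L^t_{\theta_2}}\leq G_{t',\tau'}a(n).
\]

(b) Since $m(n)\lesssim v(k)m(n+k)$, we may absorb the weights into $u$ and $a$. Minkowski's inequality gives
\[
\|u_ka_{n+k}\|_{\ell^q_{n_2}\ell^p_{n_1}\ell^s_{k_2}\ell^r_{k_1}}\leq\|u_ka_{n+k}\|_{\ell^s_{k_2}\ell^q_{n_2}\ell^r_{k_1}\ell^p_{n_1}}=\|u\|_{\ell^{r,s}}\|a\|_{\ell^{p,q}}.\qedhere
\]
\end{proof}

For $q>2$ the Hausdorff--Young inequality produces a larger quantity than $G_{2,2}a$. The next lemma recovers the loss for an arbitrary weight.

\begin{lem}\label{lem:rows}
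Let $p\leq2$ and $q\geq p$. If \eqref{C} holds, then $\|G_{p,2}a\|_{\lpq}\leq C\|a\|_{\lpq}$ for all finitely supported $a$.
\end{lem}
\begin{proof}
We replace each row of $a$ by a single random entry. For $l\in\Gamma_0$ put $A_l=(\sum_y|a_{(y,l)}|^pm(y,l)^p)^{1/p}$. If $A_l>0$, choose $y_l=y$ with probability $|a_{(y,l)}|^pm(y,l)^p/A_l^p$. Let $\tilde a_{(y_l,l)}=A_l/m(y_l,l)$, and let all other entries of $\tilde a$ vanish. Then
\[
\|\tilde a\|_{\lpq}=\|a\|_{\lpq},\qquad\E|\tilde a_\lambda|^p=|a_\lambda|^p,\qquad G_{p,2}\tilde a=G_{2,2}\tilde a.
\]
The last identity holds because $\tilde a$ has at most one non-zero entry in each row. Furthermore,
\[
\|G_{p,2}a\|_{\lpq}^p=\Big\|m(n)^p\sum_{k_1}u_S(k)^p|a_{n+k}|^p\Big\|_{\ell^{q/p}_{n_2}\ell^1_{n_1}\ell^{2/p}_{k_2}}
\]
is a convex function of $(|a_\lambda|^p)_\lambda$, as $q/p\geq1$ and $2/p\geq1$. By Jensen's inequality it is at most $\E\|G_{2,2}\tilde a\|^p_{\lpq}\leq C^p\|a\|^p_{\lpq}$.
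\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Parts (a) and (e).} Suppose that $\|\V_S\psi\|_{\Lpq}\lesssim\|\psi\|_{\Mpq}$ on $\G$. Then \eqref{eq:tr2} and Lemma \ref{lem:gabor}(c) give
\[
[P_a]^\rho\lesssim\sum_j\beta_j^\rho v(j)^\rho\|a\|_{\lpq}^\rho,
\]
which is \eqref{T}. In the same way, an upper bound in $W^2$ gives \eqref{C}.

Conversely, assume \eqref{C}. Let $\psi\in\Mpq$ and $a=V\psi|_\Gamma$. Let $a^N$ be the restriction of $a$ to $|\lambda|\leq N$, and put $F_N=\V_S(D_\gamma a^N)$. By monotone convergence \eqref{C} holds for $a$, so $G_{2,2}a\lesssim1/m\lesssim v$. By \eqref{eq:tr1},
\[
\|F_N-F_{N'}\|_{L^2(n+\Omega)}\leq\sum_j\beta_jG_{2,2}(a^N-a^{N'})(n-j).
\]
Dominated convergence shows that $F_N$ converges in $L^2_{\mathrm{loc}}$ to some $F$. Also
\[
\|F_N\|_{L^2(n+\Omega)}\leq\sum_j\beta_jG_{2,2}a(n-j)\lesssim v(n).
\]
Since $D_\gamma a^N\to\psi$ in the weak* sense, we may pass to the limit in \eqref{eq:moyal}. Thus $\V_S\psi$ exists and equals $F$, and $\|F\|_{W^2}\lesssim\|\psi\|_{\Mpq}$. Lemma \ref{lem:lower}(a) completes the proof of (e).

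If \eqref{T} holds, then so does \eqref{C} by Lemma \ref{lem:signs}, and the above applies. By \eqref{eq:tr1}, $\|F_N\|_{\Lpq}\lesssim[P_{a^N}]\lesssim\|\psi\|_{\Mpq}$. Fatou's lemma along an almost everywhere convergent subsequence gives the upper bound in \eqref{eq:equiv}. The lower bound is Lemma \ref{lem:lower}(b).

\emph{Part (b).} Necessity follows from (a) and Lemma \ref{lem:signs}. Assume \eqref{C} and $p\leq2$, so that $\tau=2$ in Lemma \ref{lem:HY}(a). If $q\leq2$, then $t=2$ and that lemma gives \eqref{T}. If $2<q\leq p'$, then $t'=q'\geq p$. Hence $G_{t',2}a\leq G_{p,2}a$, and Lemma \ref{lem:rows} gives \eqref{T}.

\emph{Part (c).} Since $\min(p,p')\leq2$, we have $r_0=\min(p,t')$ and $s_0=\min(p,q,\tau')$. So $G_{t',\tau'}a\leq G_{r_0,s_0}a$, and Lemmas \ref{lem:size} and \ref{lem:HY} give \eqref{T}.

\emph{Part (d).} Sufficiency follows from $G_{2,2}a\leq G_{r_1,s_1}a$ and Lemma \ref{lem:HY}(b). For necessity, let $B_N=\{l\in\Gamma_0:|l|_\infty\leq N\}$, and let $u$ be the restriction of $u_S$ to $B_L\times B_L$. Then \eqref{C} holds for $G=G^u_{2,2}$ with the same constant $C$. It suffices to show $\|u\|_{\ell^{r_1,s_1}}\leq C$ for every $L$. There are four cases.
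\begin{itemize}
\item If $q\leq p\leq2$, take $a=\delta_0$. Then $Ga(n)=u_{-n}$.
\item If $p\leq2$ and $q\geq p$, take $a=\sum_{l\in B_N}\delta_{(y_l,l)}$ with $|y_l-y_{l'}|_\infty>2L$ for $l\neq l'$. Then $\|Ga(\cdot,n_2)\|_{\ell^p}=\|u\|_{\ell^{p,p}}$ for $n_2\in B_{N-L}$.
\item If $q\leq2\leq p$, take $a=\chi_{B_N\times\{0\}}$. Then $Ga(n)=\|u_{(\cdot,-n_2)}\|_{\ell^2}$ for $n_1\in B_{N-L}$.
\item If $p,q\geq2$, take $a=\chi_{B_N\times B_N}$. Then $Ga=\|u\|_{\ell^{2,2}}$ on $B_{N-L}\times B_{N-L}$.
\end{itemize}
In the last three cases we let $N\to\infty$ and use $|B_{N-L}|/|B_N|\to1$.
\end{proof}

\begin{cor}\label{cor:explicit}
Let $S\neq0$ and $0<p\leq2$.
\begin{enumerate}[(a)]
\item For $q\leq p'$, $S$ is a window for $M^{p,q}$ if and only if $S\in\M^{p,\min(p,q)}$.
\item For $q\leq p$, $S$ is a window for $M^{p,q}_v$ if and only if $S\in\M^{p,q}_v$. It is then a window for $\Mpq$ for every $v$-moderate $m$.
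\item $S$ is a window for $M^p_m$ if and only if
\[
\sup_{\lambda\in\Gamma}\sum_{k\in\Gamma}u_S(k)^p\,\frac{m(\lambda-k)^p}{m(\lambda)^p}<\infty.
\]
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) combines parts (b) and (d) of the theorem. In (b) we have $(r_0,s_0)=(p,q)$, and necessity follows from $\|\V_S\varphi_0(z)\|=u_S(-z)$. In (c), the condition is \eqref{C} tested on $a=\delta_\lambda$. It implies \eqref{C} since $G_{2,2}a\leq G_{p,p}a$.
\end{proof}

\begin{rem}
The case $p=q=1$ of Corollary \ref{cor:explicit}(b), together with Theorem \ref{thm:main}(c), recovers the norm equivalences in \cite[Thm.~5.1]{Skr} and \cite[Thm.~1.2]{GZ}. By Theorem \ref{thm:main}(d) and (e), every non-zero Hilbert--Schmidt operator gives an equivalent norm on $M^{p,q}$ for all $p,q\geq2$, once $\|\V_S\psi\|^2$ is averaged over the cubes $n+\Omega$. The next section shows that the averaging cannot be omitted unless $p=q=2$.
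\end{rem}

\section{Sharpness and the limits of size conditions}\label{sec:sharp}

\begin{thm}\label{thm:sharp}
Let $0<p,q,r,s\leq\infty$.
\begin{enumerate}[(a)]
\item Every non-zero $S\in\M^{r,s}$ is a window for $M^{p,q}$ if and only if $r\leq r_0$ and $s\leq s_0$. The same is true if only rank-one $S$ are considered.
\item Every window for $M^{p,q}$ lies in $\M^{r,s}$ if and only if $r\geq r_1$ and $s\geq s_1$.
\item Suppose that $p>2$ or $q>p'$, and let $\epsilon>0$. There are Hilbert--Schmidt operators $S_1,S_2$ with $u_{S_1}\leq u_{S_2}\leq(1+\epsilon)u_{S_1}$ on $\Rdd$ such that $S_1$ is a window for $M^{p,q}$ and $S_2$ is not.
\end{enumerate}
\end{thm}

We use two families of operators. For a non-negative $w\in\ell^2(\Gamma)$ and an orthonormal family $(\xi_k)_{k\in\Gamma}$, let $S_w=\sum_kw_k\,\xi_k\otimes\pi(k)\varphi_0$. This operator is Hilbert--Schmidt, and
\begin{equation}\label{eq:diag}
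\|\V_{S_w}\psi(z)\|^2=\sum_kw_k^2|V\psi(z+k)|^2,\qquad u_{S_w}(z)^2=\sum_kw_k^2e^{-\pi|z-k|^2}.
\end{equation}

\begin{lem}\label{lem:diag}
If $0\neq w\in\ell^{r_1,s_1}_v$, then $S_w$ is a window for $\Mpq$.
\end{lem}
\begin{proof}
Let $\psi\in\G$ and $a_n=\sup_{n+\Omega}|V\psi|$. On $n+\Omega$ we have $\|\V_{S_w}\psi\|\leq G^w_{r_1,s_1}a(n)$. Now apply Lemma \ref{lem:HY}(b), Lemma \ref{lem:gabor}(b) and Theorem \ref{thm:main}(a).
\end{proof}

For a bounded sequence $c$ on $\Z^{2d}$ and a unit vector $\xi$, define the rank-one operator
\[
R_c\phi=4^d\sum_{k\in\Z^{2d}}c_k\inner{\phi}{\pi(2k)\gamma}\,\xi.
\]
Biorthogonality gives $R_c\pi(2k)\varphi_0=c_k\xi$. Also $u_{R_c}(\lambda)\leq\sum_k|c_k|\beta_{\lambda-2k}$. Hence $R_c\in\M^{r,s}$ if and only if $c\in\ell^{r,s}$. Let $K(c)$ be the best constant in
\begin{equation}\label{eq:model}
\Big\|\sum_{k\in\Z^{2d}}c_ka_{n+k}e_k(\theta)\Big\|_{\ell^q_{n_2}L^q_{\theta_2}\ell^p_{n_1}L^p_{\theta_1}}\leq K(c)\|a\|_{\ell^{p,q}},
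\end{equation}
where $a$ is finitely supported on $\Z^{2d}$, $n\in\Z^{2d}$ and $\theta\in[0,1)^{2d}$.

\begin{lem}\label{lem:baire}
Let $X$ be a closed subspace of $\ell^{r,s}(\Z^{2d})$. If $R_c$ is a window for $M^{p,q}$ for each non-zero $c\in X$, then $K(c)\lesssim\|c\|_{\ell^{r,s}}$ on $X$.
\end{lem}
\begin{proof}
In \eqref{T}, take $a$ supported on $2\Z^{2d}$ and keep only $n\in2\Z^{2d}$. After rescaling, this shows $K(c)<\infty$ on $X$. The functional $K$ is homogeneous and lower semicontinuous, and $K^\rho$ is subadditive. By Baire's theorem $K$ is bounded on some ball, and hence on the unit ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The ``if'' parts of (a) and (b) are contained in Theorem \ref{thm:main}.

(a) Assume that $R_c$ is a window for every non-zero $c\in\ell^{r,s}$. Theorem \ref{thm:main}(b) and (d) give $\ell^{r,s}\subset\ell^{r_1,s_1}$, so $r\leq p$ and $s\leq\min(p,q)$. Three inequalities remain, and we obtain them from Lemma \ref{lem:baire}. Let $I_N=\Z^d\cap[-N,N]^d$ and $\Delta_N(y)=\sum_{l\in I_N}e^{2\pi il\cdot y}$. Then $|\Delta_N(y)|\gtrsim N^d$ for $|y|_\infty\leq1/(8N)$.

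Take $c=\chi_{\{0\}\times I_N}$ and $a=\chi_{\{0\}\times I_{2N}}$. For $n\in\{0\}\times I_N$ the sum in \eqref{eq:model} is $\Delta_N(\theta_1)$. Thus $N^{d(1-1/p)}\lesssim K(c)\lesssim N^{d/s}$, and $s\leq p'$.

Take $c=\chi_{I_N\times\{0\}}$ and $a=\chi_{I_{2N}\times\{0\}}$. For $n\in I_N\times\{0\}$ the sum is $\Delta_N(\theta_2)$. Thus $N^{d(1-1/q)}\lesssim K(c)\lesssim N^{d/r}$, and $r\leq q'$.

Keep the last $c$. For each $\eta\in(4N)^{-1}\{1,\dots,4N\}^d$ choose $y_\eta\in\Z^d$ so that the boxes $y_\eta+I_{2N}$ are disjoint. Let $a_{(y_\eta+l,0)}=e^{2\pi il\cdot\eta}$ for $l\in I_{2N}$, and $a=0$ elsewhere. Then $\|a\|_{\ell^{p,q}}\asymp N^{2d/p}$. For $n\in(y_\eta+I_N)\times\{0\}$ the sum has modulus $|\Delta_N(\theta_2-\eta)|$. Every $\theta_2$ lies within $1/(8N)$ of some $\eta$ modulo $\Z^d$, so the left side of \eqref{eq:model} is $\gtrsim N^{d+d/p}$. Thus $N^{d(1-1/p)}\lesssim N^{d/r}$, and $r\leq p'$.

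(b) If $r<r_1$ or $s<s_1$, pick a non-negative $w\in\ell^{r_1,s_1}\setminus\ell^{r,s}$. Then $S_w$ is a window by Lemma \ref{lem:diag}, while $u_{S_w}(k)\geq w_k$ shows that $S_w\notin\M^{r,s}$.

(c) Here $r_0<r_1$. By the proof of (a) there is a non-zero $c\in\ell^{r_1,s_1}\subset\ell^2$ such that the Hilbert--Schmidt operator $R=R_c$ is not a window. Put $w_k=\sup_{k+\Omega}u_R$ and $S_1=S_w$. By Lemmas \ref{lem:size} and \ref{lem:diag}, $S_1$ is a window, and \eqref{eq:diag} gives $u_R\lesssim u_{S_1}$. Let $S_2=(S_1^*S_1+\delta R^*R)^{1/2}$, so that
\[
\|S_2\phi\|^2=\|S_1\phi\|^2+\delta\|R\phi\|^2.
\]
For small $\delta>0$ the required inequalities hold. If $S_2$ were a window, then $R$ would satisfy the upper bound in \eqref{eq:equiv} on $\G$, contradicting Theorem \ref{thm:main}(a).
\end{proof}

\subsection{Windows and $\Lambda(p)$ sets}
For $p>2$, a set $E\subset\Z^{2d}$ is a \emph{$\Lambda(p)$ set} if $\|\sum_{k\in E}c_ke_k\|_{L^p([0,1)^{2d})}\lesssim\|c\|_{\ell^2}$ for all finitely supported $c$, see \cite{Rud,Bou}. This arithmetic property is visible in the windows for $M^p$.

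\begin{prop}\label{prop:lambdap}
Let $2<p<\infty$ and $E\subset\Z^{2d}$. Then $R_c$ is a window for $M^p$ for every non-zero $c\in\ell^2(E)$ if and only if $E$ is a $\Lambda(p)$ set.
\end{prop}
\begin{proof}
If all these operators are windows, then $K(c)\lesssim\|c\|_{\ell^2}$ by Lemma \ref{lem:baire}. For finitely supported $c$, take $a=\chi_{I_N\times I_N}$ in \eqref{eq:model} and let $N\to\infty$. This gives $\|\sum c_ke_k\|_{L^p}\leq K(c)$.

Conversely, let $E$ be a $\Lambda(p)$ set and $S=R_c$. Put $b_{j,k}=4^d\inner{\pi(2k+j)\varphi_0}{\pi(2k)\gamma}$, so that $|b_{j,k}|\leq\beta_j$. Then
\[
P_a(n,\theta)=\sum_{j\in\Gamma}e_j(\theta)\sum_{k\in E}b_{j,k}c_ka_{n+j+2k}e_k(2\theta)\,\xi.
\]
Therefore $\|P_a(n,\cdot)\|_{L^p(\Omega)}\lesssim\sum_j\beta_j(\sum_k|c_k|^2|a_{n+j+2k}|^2)^{1/2}$. By Minkowski's inequality, the $\ell^p$ norm of the right side is $\lesssim\|c\|_{\ell^2}\|a\|_{\ell^p}$. So \eqref{T} holds.
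\end{proof}

\section{Cohen's class}\label{sec:cohen}

Following \cite{LS}, an operator $T$ defines the Cohen's class distribution
\[
Q_T(\psi)(z)=\inner{T\pi(z)^*\psi}{\pi(z)^*\psi}.
\]
For $T=S^*S$ it equals $\|\V_S\psi(z)\|^2$, so Theorems \ref{thm:main} and \ref{thm:sharp} are also statements about positive distributions.

\subsection{Positive distributions}
For $p,q\geq2$ there is a useful condition that is not a size condition:
\begin{equation}\label{eq:bounded}
\|S\phi\|\lesssim\|\phi\|_{M^\infty_{1/v}}\quad\text{for }\phi\in\G.
\end{equation}
It holds whenever $S$ is bounded on $L^2$ and $S^*$ is bounded from $L^2$ to $M^1_v$.

\begin{thm}\label{thm:bounded}
Let $S\neq0$ and $2\leq p,q\leq\infty$. If \eqref{eq:bounded} holds, then $S$ is a window for $\Mpq$ for every $v$-moderate $m$. Conversely, every window for $M^{\infty,q}$ satisfies \eqref{eq:bounded} with $v\equiv1$.
\end{thm}
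\begin{proof}
We use the little Grothendieck theorem \cite[Sec.~5]{Pis}: for each bounded operator $U$ from $c_0$ to a Hilbert space there is a non-negative $\mu\in\ell^1$ with $\|Ux\|^2\leq\sum_k\mu_k|x_k|^2$. By Lemma \ref{lem:gabor}(c) it applies to $Ux=SD_\gamma(vx)$. Taking $x=V\phi|_\Gamma/v$ gives $\|S\phi\|\leq\|S_w\phi\|$ with $w=\mu^{1/2}/v\in\ell^{2,2}_v$. The first claim now follows from Lemma \ref{lem:diag} and Theorem \ref{thm:main}(a).

Let $S$ be a window for $M^{\infty,q}$. Then \eqref{T} holds, and $h_k\to0$ by Theorem \ref{thm:main}(b) and (d). Let $b$ be supported in $B_L\times B_L$ with $|b_k|\leq1$. Put $H(y)=\sum_kb_ke_k(0,y)h_k$ and $A=\|H(0)\|$. We claim that $A\leq4C$, and may assume $A>0$.

As $H$ is continuous and periodic, there is a finite set $Y\subset\Rd$ such that $\max_{\eta\in Y}\|H(y-\eta)\|\geq A/2$ for all $y$. For $(l,\eta)\in B_N\times Y$ choose points $y_{l,\eta}\in\Gamma_0$, and set
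\[
a_{(y_{l,\eta},l)+k}=b_k\overline{e_k(0,\eta)}\quad\text{for }k\in B_L\times B_L,
\]
with $a=0$ elsewhere. Take the points so far apart that these blocks are disjoint and
\[
\big\|P_a\big((y_{l,\eta},l),(0,\theta_2)\big)-H(\theta_2-\eta)\big\|\leq A/4\quad\text{for all }l,\eta,\theta_2.
\]
This is possible since the number of blocks is fixed and $h_k\to0$. Then $[P_a]\geq|B_N|^{1/q}A/4$, while $\|a\|_{\ell^{\infty,q}}\leq|B_{N+L}|^{1/q}$. Letting $N\to\infty$ proves the claim. By Lemma \ref{lem:gabor}(a), $\|S\phi\|\leq4C\sup_k|\inner{\phi}{\pi(k)\gamma}|\lesssim\|\phi\|_{M^\infty}$.
\end{proof}

In \cite[Sec.~7.1]{Skr} it is asked whether $\sqrt{Q_T}$ gives equivalent norms for every positive $T$ with kernel in $M^1_v\hat\otimes M^1_v$. Guo and Zhao \cite[Sec.~3.3]{GZ} showed that validity for all $1\leq p,q\leq\infty$ and all $v$-moderate $m$ at once amounts to $\sqrt T\in\M^{1,1}_v$. We can now answer the question for each pair of exponents.

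\begin{cor}
Fix $v$ and $0<p,q\leq\infty$. The equivalence $\|\sqrt{Q_T(\psi)}\|_{\Lpq}\asymp\|\psi\|_{\Mpq}$ holds for all $v$-moderate $m$ and all non-zero positive $T$ with kernel in $M^1_v\hat\otimes M^1_v$ if and only if $p,q\geq2$.
\end{cor}
\begin{proof}
The kernel condition means that $T=\sum_nf_n\otimes g_n$ with $\sum_n\|f_n\|_{M^1_v}\|g_n\|_{M^1_v}<\infty$. So $S=\sqrt T$ satisfies \eqref{eq:bounded}, and Theorem \ref{thm:bounded} applies for $p,q\geq2$. The identity $Q_T(\psi)=\|\V_S\psi\|^2$ extends from $\G$ to $\Mpq$, because the truncations $D_\gamma a^N$ in the proof of Theorem \ref{thm:main} are bounded and weak* convergent in $M^\infty_{1/v}$.

If $\min(p,q)<2$, choose a non-negative $w\in\ell^{2,2}_v\setminus\ell^{p,q}_v$. The operator $T=S_w^*S_w=\sum_kw_k^2\,\pi(k)\varphi_0\otimes\pi(k)\varphi_0$ satisfies the kernel condition. By \eqref{eq:diag}, $\sqrt{Q_T(\varphi_0)}\notin L^{p,q}_v$.
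\end{proof}

\subsection{Distributions that are not positive}
Let $f\in\mathscr S(\Rdd)$, and let $T$ be the operator with Weyl symbol $f(-\cdot)$. Then $T$ has a Schwartz kernel, and $Q_T(\psi)=f*W(\psi)$ \cite[Prop.~7.1]{LS}. By continuity this holds for all $\psi\in\mathscr S'(\Rd)$. Skrettingland \cite[Thm.~7.2]{Skr} obtained equivalent norms when $T\neq0$ is positive, in which case $\int f=\operatorname{tr}T>0$. He also gave a non-positive example for which $Q_T(\delta)\equiv0$. We show that this kind of degeneracy is the only obstruction. Write $\langle z\rangle=1+|z|$.

\begin{thm}\label{thm:nonpositive}
Let $f$ and $T$ be as above, let $0<p,q\leq\infty$, and let $m$ be $\langle\cdot\rangle^\alpha$-moderate for some $\alpha\geq0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\||Q_T(\psi)|^{1/2}\|_{\Lpq}\asymp\|\psi\|_{\Mpq}$ for $\psi\in\Mpq$.
\item If $\psi\in M^\infty$ and $Q_T(\psi)\equiv0$, then $\psi=0$.
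\end{enumerate}
In particular, (i) does not depend on $p,q,m$. Both statements hold if $\int f\neq0$.
\end{thm}

The proof adapts to this quadratic problem two tools from linear theory: Beurling's weak limits, as used for Gabor frames in \cite{GOR}, and the slowly varying cutoffs of Sj\"ostrand \cite{Sjo}. We combine them with a maximal function of Peetre type.

\begin{proof}
Fix $L$ with $(L-\alpha)\rho>2d$. For a sequence $a$ put $a^*(z)=\sum_\lambda|a_\lambda|\langle\lambda-z\rangle^{-L}$. Then $\|a^*\|_{W^\infty}\lesssim\|a\|_{\lpq}$. If $a$ grows at most polynomially, then
\begin{equation}\label{eq:kappa}
Q_T(D_\gamma a)(z)=\sum_{\lambda,\mu\in\Gamma}a_\lambda\overline{a_\mu}\,\kappa_z(\lambda,\mu),\qquad|\kappa_z(\lambda,\mu)|\lesssim\langle\lambda-z\rangle^{-2L}\langle\mu-z\rangle^{-2L}.
\end{equation}
Here $\kappa_z(\lambda,\mu)=\inner{T\pi(z)^*\pi(\lambda)\gamma}{\pi(z)^*\pi(\mu)\gamma}$, and the decay holds because $T$ has a Schwartz kernel. Thus $|Q_T(D_\gamma a)|^{1/2}\lesssim a^*$, so the upper bound in (i) always holds.

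\emph{(ii) implies (i).} We claim that there is $R\geq1$ with the following property: if $\psi\in\mathscr S'$ satisfies $|V\psi(0)|=1$ and $|V\psi(w)|\leq2(1+|w|/R)^L$ for all $w$, then
\[
\int_{|y|\leq R}|Q_T(\psi)(y)|^{\rho/2}\,dy\geq1/R.
\]
Otherwise there is a counterexample $\psi_R$ for each $R\in\mathbb N$. The sequences $V\psi_R|_\Gamma$ are dominated by $2\langle\lambda\rangle^L$, so a subsequence converges pointwise to some $a$ with $|a_\lambda|\leq2$. Let $\psi=D_\gamma a\in M^\infty$. By dominated convergence, $|V\psi(0)|=1$ and $Q_T(\psi_R)\to Q_T(\psi)$ pointwise along the subsequence. Fatou's lemma and continuity give $Q_T(\psi)\equiv0$, contradicting (ii).

Now let $0\neq\psi\in\Mpq$ and $z\in\Rdd$. Since $|V\psi|\lesssim\langle\cdot\rangle^\alpha$, the number
\[
A=\sup_w|V\psi(w)|(1+|w-z|/R)^{-L}
\]
is finite and positive. Choose $w_0$ at which the expression is at least $A/2$. For all $w$,
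\[
|V\psi(w_0+w)|\leq A(1+|w_0-z|/R)^L(1+|w|/R)^L\leq2|V\psi(w_0)|(1+|w|/R)^L.
\]
The claim therefore applies to $\pi(w_0)^*\psi/|V\psi(w_0)|$, and we obtain
\begin{align*}
|V\psi(z)|^\rho\leq A^\rho&\leq2^\rho R\,(1+|w_0-z|/R)^{-L\rho}\int_{|y-w_0|\leq R}|Q_T(\psi)(y)|^{\rho/2}\,dy\\
&\lesssim\int_{\Rdd}|Q_T(\psi)(y)|^{\rho/2}\langle y-z\rangle^{-L\rho}\,dy.
\end{align*}
As $(L-\alpha)\rho>2d$, convolution with $\langle\cdot\rangle^{-L\rho}$ is bounded on the Banach space $L^{p/\rho,q/\rho}_{m^\rho}$. This gives the lower bound in (i).

\emph{(i) implies (ii).} Suppose that $0\neq\psi\in M^\infty$ and $Q_T(\psi)\equiv0$, and let $a=V\psi|_\Gamma$. For $R\geq1$ put
\[
\chi(z)=(1+|z|/R)^{-L},\qquad b=\chi a,\qquad\psi_R=D_\gamma b.
\]
Then $0\neq b\in\lpq$. The ratio $\chi(z)/\chi(\lambda)$ lies between $(1+|\lambda-z|/R)^{\pm L}$. So, with constants independent of $R$,
\[
|\chi(z)a_\lambda|\leq\langle\lambda-z\rangle^L|b_\lambda|,\qquad|b_\lambda-\chi(z)a_\lambda|\lesssim R^{-1}\langle\lambda-z\rangle^L|b_\lambda|.
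\]
Inserting these bounds in \eqref{eq:kappa} gives
\[
|Q_T(\psi_R)(z)|=|Q_T(\psi_R)(z)-\chi(z)^2Q_T(\psi)(z)|\lesssim R^{-1}b^*(z)^2.
\]
Similarly, for $\mu\in\Gamma$,
\[
|V\psi_R(\mu)-b_\mu|=\Big|\sum_\lambda(b_\lambda-\chi(\mu)a_\lambda)\inner{\pi(\lambda)\gamma}{\pi(\mu)\varphi_0}\Big|\lesssim R^{-1}b^*(\mu).
\]
For large $R$ the second estimate yields $\|b\|_{\lpq}\lesssim\|\psi_R\|_{\Mpq}$. The first then yields $\||Q_T(\psi_R)|^{1/2}\|_{\Lpq}\lesssim R^{-1/2}\|\psi_R\|_{\Mpq}$, so (i) fails.

\emph{The case $\int f\neq0$.} Choose a non-zero Schwartz function $h\geq0$ such that $\hat h$ is supported in a closed ball about $0$ on which $\hat f$ has no zeros. Then $h=h_1*f$ with $h_1\in\mathscr S(\Rdd)$. Recall that $|V\psi|^2=W(\varphi_0)*W(\psi)$. If $f*W(\psi)=0$, then
\[
h*|V\psi|^2=h_1*W(\varphi_0)*f*W(\psi)=0.
\]
Both $h$ and $|V\psi|^2$ are non-negative and continuous, so $V\psi=0$. Hence (ii) holds.
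\end{proof}

\begin{exmp}
The condition $\int f\neq0$ is not necessary. Let $d=1$ and $f=(\partial_x+i\partial_\omega)W(\varphi_0)$, so that $\int f=0$ and $|f*W(\psi)|=|\nabla|V\psi|^2|$. If this vanishes identically, then $|B\psi(\zeta)|=ce^{\pi|\zeta|^2/2}$. Since $|\zeta|^2$ is not harmonic, $c=0$. Thus (ii) holds, and the gradient of the spectrogram gives an equivalent norm on every $\Mpq(\mathbb R)$ with polynomially moderate $m$.
\end{exmp}

\end{document}
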